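\documentclass[aps,pra,amsmath,amssymb,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\LH}{\mathcal L_H}
\newcommand{\LD}{\mathcal L_D}
\newcommand{\E}{\mathbb E}
\newcommand{\tbar}{\bar\tau}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Replica theorem for discrete time crystals with a general memory kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Mukherjee and Dubi recently showed that the lifetime of a discrete time crystal (DTC) can measure the memory time of a post-Markovian reservoir, provided the memory kernel $k(t)$ is a single exponential. We remove this restriction. We first find all physical kernels: the master equation preserves positivity for every driven system if and only if $1-\int_0^tk$ is a Kingman $p$-function. For these kernels, with $k(0)$ finite, we prove a replica theorem with explicit error bounds. When the memory is long, the slow Floquet multipliers lie in a thin annulus around the radius $e^{-k(0)T}$, where $T$ is the drive period. The crystal therefore measures $1/k(0)$, which can be arbitrarily shorter than the mean memory time. For a kicked Ising crystal we obtain the lifetime exactly in all regimes. The detection threshold is set by the mean memory time, an exact lifetime plateau occurs only for the exponential kernel, and the drift of the lifetime with dissipation determines the whole kernel. In this crystal every such kernel produces information backflow at large enough size, and multispin correlators certify it.
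\end{abstract}
\maketitle

\section{Introduction}
A discrete time crystal (DTC) responds to a periodic drive at a robust multiple of the driving period~\cite{else,khemani}. Its signature is an alternating stroboscopic magnetization, which has been recorded in trapped ions and superconducting circuits~\cite{zhang17,mi}. Contact with an environment generically damps the alternation~\cite{lazarides}, so the envelope of the signal carries information about that environment.

Ghosh, Mukherjee and Dubi~\cite{gmd} made this precise for the post-Markovian master equation (PMME)~\cite{shabani,budini}, a memory-kernel equation that has been used to model superconducting qubits~\cite{zhang22}. For the kernel $k(t)=\tau_m^{-1}e^{-t/\tau_m}$ they proved a replica theorem. The Floquet multipliers are those of the Markovian problem together with those of the closed system multiplied by $e^{-T/\tau_m}$. If both families appear in the signal, the DTC lifetime is $\max\{\tau_M,\tau_m\}$, where $\tau_M$ is the Markovian lifetime. They left three points open. Their proof covers no other kernel, the visibility of the replica has to be checked model by model, and the lifetime does not certify information backflow.

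For other kernels it is not even clear when the PMME makes sense. The Choi criterion of Refs.~\cite{shabani,saha} tests one kernel against one generator and requires solving the equation, as does the divisibility criterion of Ref.~\cite{sutherland}. Budini~\cite{budini} obtained a sufficient condition on the kernel alone, by deriving the undriven PMME from a classical Markov chain that turns the dissipator on and off. We know of no matching necessary condition.

Here we classify the physical kernels and extend the replica theorem to them, without assuming that the Hamiltonian and the dissipator commute. The extension covers multi-pole and power-law kernels, identifies the time scale that a DTC measures, and bounds the weight of the replica in the signal. We then solve a kicked Ising crystal, which saturates the bound on the decay rate and admits a test for backflow. Finally we give crystals with imperfect pulses for which the bounds are uniform in system size. All results are analytic, and the longer proofs are in the Appendix.

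\section{Theoretical framework}
\subsection{Dynamics with a general kernel}
We study the driven PMME of Ref.~\cite{gmd} on a finite-dimensional Hilbert space,
\begin{equation}
\begin{split}
\dot\rho(t)&=\LH(t)\rho(t)+\LD\,\eta(t),\\
\eta(t)&=\int_0^t ds\,k(t-s)\,\Phi(t,s)\rho(s).
\end{split}
\label{eq:pmme}
\end{equation}
Here $\LH(t)=-i[H(t),\cdot\,]$ is piecewise continuous with period $T$, and $\LD$ is a Lindblad dissipator. The propagators of $\mathcal L=\LH+\LD$ and of $\LH$ are $\Phi(t,s)$ and $\mathsf U(t,s)$. Both may include instantaneous unitary kicks. We write $\rho(t)=\Lambda(t)\rho_0$ and $\mathsf U_F=\mathsf U(T,0)$. For now $k$ is any real, locally integrable function, and
\begin{equation}
S(t)=1-\int_0^t ds\,k(s).
\end{equation}
A tilde denotes a Laplace transform and $*$ a convolution on $[0,t]$.

Following Ref.~\cite{gmd}, we call $\varsigma=\rho-\eta$ the replica. An integration by parts gives, for any kernel,
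\begin{subequations}\label{eq:volterra}
\begin{align}
\varsigma(t)&=S(t)\Phi(t,0)\rho_0\nonumber\\
&\quad-\int_0^t ds\,S(t-s)\Phi(t,s)\LD\varsigma(s),\label{eq:volA}\\
\rho(t)&=\Phi(t,0)\rho_0-\int_0^t ds\,\Phi(t,s)\LD\varsigma(s).\label{eq:volB}
\end{align}
\end{subequations}
The replica thus always obeys a closed equation. If $S(t)=\sum_{j=1}^rw_je^{-\gamma_jt}$, then $\varsigma=\sum_j\varsigma_j$ with $\varsigma_j(0)=w_j\rho_0$ and
\begin{equation}
\dot\varsigma_j=(\mathcal L-\gamma_j)\varsigma_j-w_j\LD\varsigma,\qquad
\dot\rho=\mathcal L\rho-\LD\varsigma .
\label{eq:poles}
\end{equation}
This system is block triangular, so its Floquet spectrum is the Markovian one together with that of the $\varsigma_j$. For $r=1$ the dissipator cancels from the first equation, which is the theorem of Ref.~\cite{gmd}. For $r>1$ it does not cancel. We will control it using the structure that positivity imposes on $k$.

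\subsection{Admissible kernels}
Call $k$ \emph{admissible} if $\Lambda(t)$ is a positive map for all $t$, all finite-dimensional systems, all periodic drives and all dissipators.

\medskip\noindent\textbf{Theorem 1.}
{\itshape The following are equivalent.

(i) The kernel $k$ is admissible.

(ii) There is a random process $Z(t)\in\{0,1\}$ such that, whenever $0=t_0<t_1<\dots<t_n$,
\begin{equation}
\E\prod_{i=1}^nZ(t_i)=W(t_1,\dots,t_n)\equiv\prod_{i=1}^nS(t_i-t_{i-1}).
\label{eq:moments}
\end{equation}

(iii) There is a positive measure $\nu$ on $(0,\infty]$, with $\int\min(1,s)\,\nu(ds)<\infty$, such that for all $u>0$
\begin{equation}
\frac1{\tilde S(u)}=u+\int_{(0,\infty]}(1-e^{-us})\,\nu(ds).
\label{eq:kingman}
\end{equation}

When they hold, $\Lambda(t)$ is completely positive and
\begin{equation}
\Lambda(t)=\E\,\mathcal T\exp\int_0^t ds\,\big\{\LH(s)+[1-Z(s)]\LD\big\}.
\label{eq:switch}
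\end{equation}}

A process obeying Eq.~\eqref{eq:moments} is a regenerative phenomenon with $p$-function $S$, and the equivalence of (ii) and (iii) is Kingman's theorem~\cite{kingman}. The implication (ii)$\Rightarrow$(i) extends Budini's construction~\cite{budini}. The new step is (i)$\Rightarrow$(ii), which shows that random switching accounts for every admissible kernel.

The condition is restrictive. Let $k$ be continuous at $0$ and put $q=k(0)$. Equation~\eqref{eq:moments} gives $S(t+s)\ge S(t)S(s)$ and hence $S(t)\ge\lim_mS(t/m)^m=e^{-qt}$. Normalized Gaussian and box kernels, and the kernel $\gamma^2te^{-\gamma t}$, violate this bound. Each therefore yields negative probabilities in some driven system. In contrast, every mixture $S(t)=\langle e^{-\gamma t}\rangle$ over a distribution of rates $\gamma>0$ is admissible. This includes positive multi-pole kernels and the power laws $S(t)=(1+t/t_0)^{-a}$, $a>0$.

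From now on $k$ is admissible and continuous at $0$, with $0<q<\infty$. Then $\nu$ has total mass $q$. Two time scales will matter:
\begin{equation}
\frac1q=\frac1{k(0)},\qquad \tbar=\int_0^\infty dt\,S(t)=\frac1{\nu(\{\infty\})}\ \ge\ \frac1q .
\end{equation}
If $k$ is a probability density, $\tbar$ is its mean, which may be infinite. The two scales coincide only for the exponential kernel, for which all of $\nu$ sits at infinity. The departure from that case is measured by
\begin{equation}
\tilde\nu(u)=\int_{(0,\infty)}e^{-us}\nu(ds)=u+q-\frac1{\tilde S(u)},
\label{eq:nutilde}
\end{equation}
which decreases to zero as $u\to\infty$.

\subsection{Replica theorem}
With $\bar\nu(u)=\nu((u,\infty])\le q$, Eqs.~\eqref{eq:volterra} become
\begin{subequations}\label{eq:replica}
\begin{align}
\dot\varsigma(t)&=[\LH(t)-q]\varsigma(t)\nonumber\\
&\quad+\int_{(0,t]}\nu(du)\,\Phi(t,t-u)\varsigma(t-u),\label{eq:repA}\\
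\rho(t)&=\varsigma(t)+\int_0^t du\,\bar\nu(u)\Phi(t,t-u)\varsigma(t-u).\label{eq:repB}
\end{align}
\end{subequations}
The replica evolves unitarily and is lost at rate $q$. It may return after a dissipative episode whose length has distribution $\nu/q$. The dissipator now enters only through $\Phi$, which damps the returning signal.

Let $\mathcal X$ be a space of operators invariant under the drive and under $\LD$. Examples are the traceless operators and the operators that are odd under the $\mathbb Z_2$ symmetry of a DTC. Equip $\mathcal X$ with a unitarily invariant norm and suppose that, on $\mathcal X$,
\begin{equation}
\|\Phi(t,s)\|\le Ce^{-\Gamma(t-s)},\qquad t\ge s.
\label{eq:mixing}
\end{equation}
A finite $C$ exists for every $\Gamma$ below the smallest Markovian Floquet decay rate in $\mathcal X$. Our long-memory condition is that, for some $0<\delta<\Gamma-q$,
\begin{equation}
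F(\delta)<\delta,\qquad F(x)\equiv C\tilde\nu(\Gamma-q-x).
\label{eq:condition}
\end{equation}
Since $F$ is convex and nonnegative, $F(\delta_0)=\delta_0$ then has exactly one solution in $[0,\delta)$. Put
\begin{equation}
a=\frac{Cq}{\Gamma-q-\delta},\quad b=\frac{F(\delta)}{\delta-F(\delta)},\quad \beta=a+b+ab .
\end{equation}

\noindent\textbf{Theorem 2.}
{\itshape Under Eqs.~\eqref{eq:mixing} and \eqref{eq:condition} there are linear maps $\mathsf A,\mathsf M,\mathsf B$ on $\mathcal X$, with $\|\mathsf A-\mathbb I\|\le a$ and $\|\mathsf B-\mathbb I\|\le b$, such that for all $n\ge0$
\begin{align}
\|\Lambda(nT)-\mathsf A\mathsf M^n\mathsf B\|&\le\beta\,e^{-(q+\delta)nT},\label{eq:thm1}\\
\|e^{qnT}\mathsf M^n-\mathsf U_F^{\,n}\|&\le e^{\delta_0nT}-1.\label{eq:thm2}
\end{align}
If an eigenvalue of $\mathsf M$ has modulus $e^{-gT}$, then
\begin{equation}
|g-k(0)|\le C\tilde\nu(\Gamma-g)\le\delta_0 .
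\label{eq:annulus}
\end{equation}}

Thus $\mathsf M$ is a deformed replica of the closed-system Floquet map. Its $\dim\mathcal X$ multipliers lie in an annulus around the radius $e^{-k(0)T}$, and everything else decays strictly faster. For the exponential kernel $F=0$, the condition reduces to $\tau_m>1/\Gamma$, and $\mathsf M=e^{-T/\tau_m}\mathsf U_F$ exactly. Model~I below attains equality in the first bound of Eq.~\eqref{eq:annulus} for every kernel.

\subsection{Rigidity and hidden memory}
Consider a signal $m(n)=\Tr[O\Lambda(nT)X]$, where $X\in\mathcal X$ has norm at most one and $O$ has dual norm at most one. For an odd magnetization we use the trace norm and take for $X$ the odd part of $\rho_0$. Let $m_{\rm u}(n)$ be the signal of the closed system. Equations~\eqref{eq:thm1} and \eqref{eq:thm2} give
\begin{equation}
\big|e^{qnT}m(n)-m_{\rm u}(n)\big|\le(1+\beta)e^{\delta_0nT}-1+\beta .
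\label{eq:signal}
\end{equation}
The visibility of the replica no longer needs to be assumed. If $|m(0)|>\beta$, the sequence $\Tr[O\mathsf A\mathsf M^n\mathsf BX]$ is nonzero at $n=0$, and $\mathsf M$ is invertible. Hence $\limsup_n|m(n)|^{1/n}=e^{-gT}$ for a rate $g$ obeying Eq.~\eqref{eq:annulus}.

Every kernel shape reaches this regime when $\Gamma>0$. Stretch the kernel to $k(t/s)/s$ at fixed system, so that $q\to q/s$ and $\tilde\nu(u)\to\tilde\nu(su)/s$, and choose $\delta=\Gamma/2-q/s$. As $s\to\infty$, Eq.~\eqref{eq:condition} holds and $\beta\to0$. The relative width of the band of rates is at most $C\tilde\nu(s\Gamma/2)/q$ and also tends to zero. By Eq.~\eqref{eq:signal}, any period doubling of the closed system then survives under the envelope $e^{-k(0)t}$ for a diverging number of lifetimes.

For a mixture of exponentials, $q=\langle\gamma\rangle$ and $\tilde\nu(u)\le v/u$, where $v$ is the variance of $\gamma$. Taking $\delta=\Gamma/2-q$ gives
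\begin{equation}
|g-\langle\gamma\rangle|\le\frac{2Cv}{\Gamma}
\quad\text{whenever}\quad
\langle\gamma\rangle+\frac{2Cv}{\Gamma}<\frac\Gamma2 .
\label{eq:variance}
\end{equation}
The crystal therefore reads the \emph{harmonic} mean of the memory times. For two equally weighted poles with $\tau_1\ll\tau_2$ it reports about $2\tau_1$, however large $\tau_2$ is.

The opposite regime is governed by $\tbar$. If $C\|\LD\|\tbar<1$, then on $\mathcal X$
\begin{equation}
\|\Lambda(t)\|\le\frac{Ce^{-\Gamma t}}{1-C\|\LD\|\tbar}.
\label{eq:hidden}
\end{equation}
A kernel with a short mean cannot slow the decay below $\Gamma$, even if it has a power-law tail.

\section{Models}
\subsection{Model I: kicked Ising crystal with spin flips}
Take $L$ spins with any Hamiltonian diagonal in the $\sigma^z$ basis, an ideal global $\pi$ pulse about $x$ at the end of each period, and jump operators $\sqrt{\Gamma/2}\,\sigma_j^x$. Interactions and disorder are arbitrary. The string $\sigma_A=\prod_{j\in A}\sigma_j^z$ has Markovian decay rate $|A|\Gamma$, so the magnetization has $\tau_M=1/\Gamma$. Starting from the polarized state, Eq.~\eqref{eq:switch} gives
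\begin{equation}
\begin{split}
\langle\sigma_A\rangle(nT)&=(-1)^{n|A|}c_{|A|}(nT),\\
c_w(t)&=\E\,e^{-w\Gamma N_t},
\end{split}
\label{eq:cw}
\end{equation}
where $N_t=\int_0^tds\,[1-Z(s)]$ is the time spent with the dissipator on.

\medskip\noindent\textbf{Theorem 3.}
{\itshape Let $\lambda=w\Gamma$. The rate $g(\lambda)=-\lim_{t\to\infty}t^{-1}\ln c_w(t)$ equals $\lambda$ if $\lambda\tbar\le1$. If $\lambda\tbar>1$, it is the unique solution $g<\lambda$ of
\begin{equation}
\lambda\,\tilde S(\lambda-g)=1,\quad\text{that is,}\quad g=q-\tilde\nu(\lambda-g).
\label{eq:law}
\end{equation}
The function $g(\lambda)$ is strictly increasing unless $k(t)=qe^{-qt}$. Its values on any interval above the threshold determine $k$. If $S$ is a sum of $r$ exponentials, $2r-1$ such values determine it within that class.}
\medskip

For the lifetime $\tau_s=1/g(\Gamma)$ of the magnetization, this replaces the rule $\tau_s=\max\{\tau_M,\tau_m\}$ by
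\begin{equation}
\begin{cases}
\tau_s=\tau_M, & \tbar\le\tau_M,\\[2pt]
\tilde S(\tau_M^{-1}-\tau_s^{-1})=\tau_M, & \tbar>\tau_M .
\end{cases}
\label{eq:regimes}
\end{equation}
The single time $\tau_m$ of Ref.~\cite{gmd} thus splits in two. The threshold is set by $\tbar$. Beyond it the lifetime falls from $\tbar$ towards $1/k(0)$ as the dissipation grows. If $\tbar=\infty$ there is no hidden regime, although the decay is still exponential.

Theorem 3 also makes the exponential hypothesis testable. Equal lifetimes at two different dissipation strengths imply an exponential kernel, and otherwise the drift of the lifetime determines the kernel. This inversion uses only asymptotic slopes and $\Gamma$, whereas that of Ref.~\cite{shabani} uses the full transient. Strings of different length supply different values of $\lambda$ from the same measurement shots, and the longest lowers the threshold to $\tbar>\tau_M/L$.

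The magnetization cannot certify backflow in this model. Indeed $c_1$ is positive and nonincreasing, so a Lindblad equation with a nonnegative time-dependent flip rate reproduces it. Multispin correlators can. For a nonempty set $E$ of spins define
\begin{equation}
R_E(t)=2^{-L}\sum_A(-1)^{|A\cap E|}\ln c_{|A|}(t).
\label{eq:RE}
\end{equation}
This is the integrated rate at which the spins in $E$ flip together. Negativity of such rates is the single-snapshot criterion for Pauli channels studied in Ref.~\cite{seif}. We understand backflow as in Ref.~\cite{ckr}: an increase in time of $\|\Lambda(t)[p\rho_1-(1-p)\rho_2]\|_1$ for some states and some prior $p$. It rules out both P- and CP-divisibility.

\medskip\noindent\textbf{Theorem 4.}
{\itshape If some $R_E(t)<0$, there is backflow before time $t$ between two states diagonal in the $\sigma^z$ basis. For every kernel considered here and every $t>0$, some $R_E(t)$ is negative once $L$ is large enough. If $\tbar\le\tau_M/2$, then $L=\lfloor\tau_M/\tbar\rfloor+1$ spins suffice at all large $t$.}
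\medskip

For example, if $\tau_M/3<\tbar\le\tau_M/2$, the memory is hidden from the DTC lifetime. Three spins nevertheless reveal it at late stroboscopic times, by violating the inequality $c_2^3\ge c_1^3c_3$.

\subsection{Model II: imperfect pulses at any system size}
Theorem 2 depends on the system only through $C$ and $\Gamma$. We give two noncommuting cases in which these constants do not depend on $L$.

The first is the tilted Ising chain of Ref.~\cite{gmd}, with equal local dephasing on all sites. Its Hamiltonian is $J\sum_{j=1}^{L-1}j\,\sigma^z_j\sigma^z_{j+1}$ for half a period and $(1-\varepsilon)(\pi/T)\sum_j\sigma_j^x$ for the other half. Take $L$ even, $JT=\pi$ and any pulse error $0\le\varepsilon<1$. The Ising step commutes with the dephasing, and its unitary is proportional to $\prod_j\sigma_j^z$. For each history of $Z$ in Eq.~\eqref{eq:switch}, the stroboscopic evolution is therefore a tensor power of a one-spin channel. The magnetization equals that of a single dephasing spin with the same kernel, driven alternately by $(\pi/T)\sigma^z$ and $(1-\varepsilon)(\pi/T)\sigma^x$.

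Under Markovian evolution, the Bloch vector of this spin keeps its length only while it stays on the $z$ axis, which the pulse prevents. The one-period map is thus a strict contraction, and Eq.~\eqref{eq:mixing} holds for the single spin. Equations~\eqref{eq:annulus}--\eqref{eq:variance} then apply to the magnetization with the same constants for all even $L$. The closed-system signal alternates between $1$ and $-\cos\pi\varepsilon$.

The second case needs no resonance. Take any driven spin Hamiltonian with local depolarizing noise, $\LD X=\frac\Gamma4\sum_{j,\alpha}(\sigma_j^\alpha X\sigma_j^\alpha-X)$. A Pauli string of weight $w$ is an eigenoperator of $\LD$ with eigenvalue $-w\Gamma$, and $\LH$ is anti-Hermitian in the Hilbert--Schmidt product. Equation~\eqref{eq:mixing} therefore holds on traceless operators with $C=1$ in that norm. All the bounds apply to the infinite-temperature autocorrelator $2^{-L}\Tr[\sigma_j^z\Lambda(nT)\sigma_j^z]$, uniformly in size, interactions and pulse error.

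\section{Discussion}
The replica structure found in Ref.~\cite{gmd} extends to every admissible kernel with $0<k(0)<\infty$. At long memory the circle of replica multipliers becomes a thin annulus, and the lifetime approaches $1/k(0)$ regardless of the system. Exact insensitivity to the dissipation in all systems is special to one pole. In the kicked Ising crystal the remaining sensitivity encodes the rest of the kernel.

The results have three limits. First, they concern Eq.~\eqref{eq:pmme}. By Theorem 1 its memory can always be realized by one classical switch common to all sites, so the backflow of Theorem 4 does not indicate a quantum memory. Second, for a general crystal the conditions for Eqs.~\eqref{eq:annulus} and \eqref{eq:hidden} are only sufficient, and $C$ may grow with size. Between the two regimes we have the exact Eqs.~\eqref{eq:poles} and \eqref{eq:replica} but no closed lifetime formula. Third, Theorems 3 and 4 assume ideal pulses. We have not bounded the size needed for backflow when $\tbar>\tau_M/2$, nor the number of shots needed to resolve a negative $R_E$.

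\appendix
\section{Kernel classification and Floquet replica structure}

\subsection{Volterra form and series solution}
Write $\hat x(t)=\Phi(t,0)^{-1}x(t)$. Equation~\eqref{eq:pmme} reads $\hat\eta=k*\hat\rho$ and $\dot\rho=\mathcal L\rho-\LD\varsigma$. The latter is
\begin{equation}
\dot{\hat\rho}=-\Phi(t,0)^{-1}\LD\varsigma,
\label{A:rhohat}
\end{equation}
which integrates to Eq.~\eqref{eq:volB}. Since $\dot S=-k$ and $S(0)=1$, integration by parts gives
\begin{equation}
\hat\varsigma=\hat\rho-k*\hat\rho=S\rho_0+S*\dot{\hat\rho},
\label{A:sighat}
\end{equation}
which is Eq.~\eqref{eq:volA}. Iterating Eqs.~\eqref{eq:volterra} yields
\begin{multline}
\Lambda(t)=\sum_{m\ge0}(-1)^m\int_{0<s_1<\dots<s_m<t}\!\!d^ms\;W(s_1,\dots,s_m)\\
\times\Phi(t,s_m)\LD\cdots\LD\Phi(s_1,0).
\label{A:dyson}
\end{multline}
In the trace norm the $m$th term is at most $(t\|\LD\|\max_{[0,t]}|S|)^m/m!$, whatever the drive.

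\subsection{Proof of Theorem 1}
Kingman's theorem~\cite{kingman} states that a continuous function $S$ with $S(0)=1$ satisfies (ii) if and only if it satisfies (iii). It remains to compare (i) and (ii).

\paragraph{Sufficiency.}
Assume (ii). For $s<t$,
\[
\E|Z(t)-Z(s)|=S(t)+S(s)-2S(s)S(t-s),
\]
which vanishes as $t-s\to0$. So $Z$ is continuous in probability and has a measurable version. For each path, expand the propagator of $\mathcal L-Z\LD$ in powers of $Z\LD$. The average of this series is Eq.~\eqref{A:dyson}, which proves Eq.~\eqref{eq:switch}. Each path gives a Lindblad evolution, so the average is completely positive and trace preserving.

\paragraph{Necessity.}
Assume (i) and fix $0<t_1<\dots<t_n<t<T$. We build a system that records whether the dissipator acts near each $t_i$. Take $n$ qutrits, each prepared in $|0\rangle$ and each with jump operator $\sqrt{\kappa/h}\,|2\rangle\langle1|$. Choose $h$ so small that the windows $I_i=[t_i,t_i+h]$ are disjoint and end before $t$. The drive swaps $|0\rangle$ and $|1\rangle$ of qutrit $i$ at both ends of $I_i$. Instantaneous swaps are limits of short pulses, and Eq.~\eqref{A:dyson} converges in that limit by dominated convergence. It is therefore enough to assume (i) for piecewise constant drives.

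Measure all qutrits at time $t$, and put $z_i=1$ if qutrit $i$ is in $|0\rangle$ and $z_i=0$ otherwise. By (i) and trace preservation, the $z_i$ have a probability distribution. We compute $M_A=\E\prod_{i\in A}z_i$ from Eq.~\eqref{A:dyson}, writing $\LD$ as a sum over qutrits.

An insertion of $-\LD$ on a qutrit outside $A$ gives zero, because that qutrit is traced out. An insertion on $i\in A$ outside $I_i$ gives zero, because $|1\rangle$ is then empty. An insertion inside $I_i$ multiplies the population of $|1\rangle$ by $\kappa/h$, and weight moved to $|2\rangle$ never returns. The propagators contribute $e^{-\kappa}$ for each $i\in A$. With $I_A=\bigcup_{i\in A}I_i$,
\begin{equation}
M_A=e^{-\kappa|A|}\sum_{m\ge0}\Big(\frac\kappa h\Big)^m
\int_{\substack{s_1<\dots<s_m\\ s_j\in I_A}}d^ms\;W(s_1,\dots,s_m).
\end{equation}
The region with $m_i$ points in $I_i$ has volume $\prod_ih^{m_i}/m_i!$. Since $S$ is continuous and $S(0)=1$, the integrand tends on this region, as $h\to0$, to $W_B\equiv W((t_i)_{i\in B})$ with $B=\{i:m_i>0\}$. Dominated convergence gives
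\begin{equation}
\lim_{h\to0}M_A=\sum_{B\subseteq A}W_B\,(1-e^{-\kappa})^{|B|}e^{-\kappa|A\setminus B|},
\end{equation}
which tends to $W_A$ as $\kappa\to\infty$.

Probabilities on $\{0,1\}^n$ are fixed linear combinations of the moments $M_A$. Hence the $W_A$ are the moments of a unique probability distribution. These distributions are consistent under removal of a time, so Kolmogorov's extension theorem gives the process in (ii). \hfill$\square$

\subsection{Replica equation and mixtures of exponentials}
Equation~\eqref{eq:kingman} is the Laplace transform of the identity $S+\bar\nu*S=1$. Dividing $1-S=\bar\nu*S$ by $t$ and letting $t\to0$ shows that $\nu$ has mass $q$. Letting $u\to0$ in Eq.~\eqref{eq:kingman} gives $\tbar=1/\nu(\{\infty\})$.

The same identity and Eq.~\eqref{A:sighat} give
\[
\hat\varsigma+\bar\nu*\hat\varsigma=\rho_0+1*\dot{\hat\rho}=\hat\rho,
\]
which is Eq.~\eqref{eq:repB}. Differentiating, with $\bar\nu(t)=q-\nu((0,t])$, we find $\dot{\hat\varsigma}=\dot{\hat\rho}-q\hat\varsigma+\nu*\hat\varsigma$. Inserting Eq.~\eqref{A:rhohat} and using $\mathcal L-\LD=\LH$ gives Eq.~\eqref{eq:repA}.

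For a mixture, $\tilde S(u)=\langle(u+\gamma)^{-1}\rangle$ is a Stieltjes function. Its reciprocal is therefore a Bernstein function (Ref.~\cite{ssv}, Theorem 7.3), that is, a nonnegative multiple of $u$ plus an integral as in Eq.~\eqref{eq:kingman}. The multiple is one because $u\tilde S(u)\to1$, so (iii) holds. Next, average the identity
\[
\frac1{u+\gamma}=\frac1{u+q}-\frac{\gamma-q}{(u+q)^2}+\frac{(\gamma-q)^2}{(u+q)^2(u+\gamma)} .
\]
This gives $(u+q)\tilde S\le1+v/[u(u+q)]$. Hence $1/\tilde S\ge u+q-v/u$, which is $\tilde\nu(u)\le v/u$.

\subsection{Proof of Theorem 2}
We replace the memory term in Eq.~\eqref{eq:repA} by a periodic time-local term. The idea goes back to the special solutions of Ryabov and Driver for delay equations~\cite{driver}. For quantum master equations the corresponding fixed-point relation is due to Nestmann, Bruch and Wegewijs~\cite{nestmann}. We prove the estimates that we need. Unless stated otherwise, $\nu$ integrals run over $(0,\infty)$. Put $\Delta=\delta-\delta_0$ and
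\begin{equation}
\theta=\frac{F(\delta)-F(\delta_0)}{\Delta}<1 .
\end{equation}
Convexity gives $F'(\delta_0)\le\theta$, and the definition of $b$ gives $F(\delta)/(1-\theta)=b\Delta$.

\paragraph{Periodic generator.}
Extend the drive periodically to all real times. Let $K(t)$ be a measurable, $T$-periodic family of maps on $\mathcal X$ with $\sup_t\|K(t)\|\le\delta_0$, and let $V_K$ be the propagator of $\LH-q+K$. Since $\mathsf U$ is an isometry, expansion in $K$ gives, for either order of $t$ and $s$,
\begin{equation}
\begin{split}
\|e^{q(t-s)}V_K(t,s)-\mathsf U(t,s)\|&\le e^{\delta_0|t-s|}-1,\\
\|V_K(t,s)\|&\le e^{-q(t-s)+\delta_0|t-s|}.
\end{split}
\label{A:V}
\end{equation}
Define
\begin{equation}
\mathcal F[K](t)=\int\nu(du)\,\Phi(t,t-u)V_K(t-u,t).
\end{equation}
This family is periodic and has norm at most $F(\delta_0)=\delta_0$. By Duhamel's formula,
\[
\|(V_K-V_{K'})(t-u,t)\|\le u\,e^{(q+\delta_0)u}\sup\|K-K'\|,
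\]
so $\mathcal F$ is a contraction with constant $F'(\delta_0)<1$. Let $K$ be its fixed point, $V=V_K$ and $\mathsf M=V(T,0)$. Then $V(nT,0)=\mathsf M^n$, and Eq.~\eqref{A:V} gives Eq.~\eqref{eq:thm2}.

\paragraph{Decay of the defect.}
Let $\varsigma$ solve Eq.~\eqref{eq:repA} with $\varsigma(0)=X\in\mathcal X$ and $\|X\|=1$. The defect $d=\dot\varsigma-(\LH-q+K)\varsigma$ is locally bounded and linear in $X$. With $t_u=\max(0,t-u)$, variation of constants gives
\begin{multline*}
V(t-u,t)\varsigma(t)=V(t-u,t_u)\varsigma(t_u)\\
+\int_{t_u}^tds\,V(t-u,s)\,d(s).
\end{multline*}
Insert this into $K\varsigma=\mathcal F[K]\varsigma$. For $u\le t$ the first term reproduces the memory integral of Eq.~\eqref{eq:repA}, so
\begin{multline}
d(t)=-\int_{u>t}\nu(du)\,\Phi(t,t-u)V(t-u,0)X\\
-\int\nu(du)\,\Phi(t,t-u)\int_{t_u}^tds\,V(t-u,s)\,d(s).
\label{A:defect}
\end{multline}
For $u>t$ we have $\|V(t-u,0)\|\le e^{(q+\delta)(u-t)}$, so the first term is at most $F(\delta)e^{-(q+\delta)t}$. Let $D(t)=\sup_{0\le s\le t}e^{(q+\delta)s}\|d(s)\|$. Substituting $s=t-u+s'$, the second term is at most $D(t)e^{-(q+\delta)t}$ times
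\[
C\int\nu(du)\,e^{-(\Gamma-q-\delta)u}\int_0^uds'\,e^{-\Delta s'}=\theta .
\]
Hence $D\le F(\delta)+\theta D$, that is,
\begin{equation}
\|d(t)\|\le b\Delta\,e^{-(q+\delta)t}.
\label{A:dbound}
\end{equation}

\paragraph{Asymptotic form.}
Define $\mathsf BX=X+\int_0^\infty ds\,V(0,s)\,d(s)$. Equations~\eqref{A:V} and \eqref{A:dbound} give $\|\mathsf B-\mathbb I\|\le b$. They also give $\varsigma(t)=V(t,0)\mathsf BX+\xi(t)$, where
\[
\xi(t)=-\int_t^\infty ds\,V(t,s)\,d(s),\qquad\|\xi(t)\|\le b\,e^{-(q+\delta)t}.
\]
Define
\[
\mathsf A=\mathbb I+\int_0^\infty du\,\bar\nu(u)\Phi(0,-u)V(-u,0).
\]
Since $\bar\nu\le q$, we have $\|\mathsf A-\mathbb I\|\le a$. At $t=nT$, periodicity and Eq.~\eqref{eq:repB} give
\begin{multline*}
\Lambda(t)X-\mathsf A\mathsf M^n\mathsf BX\\
=\xi(t)+\int_0^tdu\,\bar\nu(u)\Phi(t,t-u)\xi(t-u)\\
-\int_t^\infty du\,\bar\nu(u)\Phi(t,t-u)V(t-u,0)\mathsf BX .
\end{multline*}
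Both integrands are bounded by $(1+b)Cq\,e^{-(\Gamma-q-\delta)u}e^{-(q+\delta)t}$. The total is therefore at most $[b+(1+b)a]e^{-(q+\delta)t}$, which is Eq.~\eqref{eq:thm1}.

\paragraph{Location of the multipliers.}
Let $\mathsf Mx=\mu x$ with $x\ne0$ and $|\mu|=e^{-gT}$. Equation~\eqref{A:V}, applied to $\mathsf M$ and $\mathsf M^{-1}$, gives $|g-q|\le\delta_0$. Hence $C\tilde\nu(\Gamma-g)\le F(\delta_0)=\delta_0$.

Put $x(t)=V(t,0)x$. The function $e^{gt}\|x(t)\|$ is continuous and periodic. Normalize its maximum to one, attained at $t_*$. The fixed-point equation gives
\[
K(t)x(t)=\int\nu(du)\,\Phi(t,t-u)x(t-u),
\]
so $\|K(t)x(t)\|\le C\tilde\nu(\Gamma-g)e^{-gt}$. Let $I=\int_{t_*}^{t_*+T}dt\,e^{(q-g)t}$. Over $[t_*,t_*+T]$ the norm of $e^{qt}\mathsf U(0,t)x(t)$ changes by exactly $(q-g)I$. The derivative of this vector has norm $e^{qt}\|Kx\|$, so the change is at most $C\tilde\nu(\Gamma-g)I$ in absolute value. This proves Eq.~\eqref{eq:annulus}. \hfill$\square$

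\subsection{Hidden-memory bound}
For initial data of unit norm in $\mathcal X$, put $y(t)=e^{\Gamma t}\|\varsigma(t)\|$. Since $S\ge0$, Eq.~\eqref{eq:volA} gives $y\le CS+C\|\LD\|\,S*y$. Integration yields
\[
\int_0^t y\le\frac{C\tbar}{1-C\|\LD\|\tbar}.
\]
Equation~\eqref{eq:volB} gives $e^{\Gamma t}\|\rho(t)\|\le C+C\|\LD\|\int_0^ty$, and Eq.~\eqref{eq:hidden} follows.

\subsection{Proof of Theorem 3}
We work in the frame that follows the pulses. There $\LH\sigma_A=0$ and $\LD\sigma_A=-\lambda\sigma_A$ for $|A|=w$. For initial data $\sigma_A$ write $\varsigma=e^{-\lambda t}y\,\sigma_A$ and $c_w=e^{-\lambda t}f$. Equations~\eqref{eq:volterra} become $y=S+\lambda S*y$ and $f=1+\lambda\,1*y$. Therefore
\begin{equation}
f=1+\lambda\,S*f,\qquad f\ge1 .
\label{A:renewal}
\end{equation}

If $\lambda\tbar\le1$, then $\lambda\tilde S(u)<1$ for every $u>0$. Equation~\eqref{A:renewal} gives $e^{-ut}f(t)\le[1-\lambda\tilde S(u)]^{-1}$, so $g=\lambda$.

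If $\lambda\tbar>1$, there is a unique $u>0$ with $\lambda\tilde S(u)=1$. Then $e^{-ut}f$ solves a renewal equation with probability density $\lambda S(t)e^{-ut}$ and source $e^{-ut}$. By the key renewal theorem (Ref.~\cite{feller}, Sec.~XI.1) it converges to the integral of the source divided by the mean of the density. This limit is finite and positive, so $g=\lambda-u$. With Eq.~\eqref{eq:nutilde} this is Eq.~\eqref{eq:law}.

Above threshold, $u$ increases continuously and strictly with $\lambda$. If $\nu((0,\infty))>0$, then $g=q-\tilde\nu(u)$ is strictly increasing and exceeds $1/\tbar$, the largest value taken below threshold. Otherwise $\tilde S=1/(u+q)$ and the kernel is exponential.

Each pair $(\lambda,g)$ above threshold gives one value $\tilde S(\lambda-g)=1/\lambda$. An interval of such values fixes $\tilde S$ by analyticity, and hence fixes $k$. For $r$ exponentials, $\tilde S=P/Q$ with $P$ and $Q$ monic of degrees $r-1$ and $r$. For two candidates, $P_1Q_2-P_2Q_1$ has degree at most $2r-2$. Agreement at $2r-1$ points forces it to vanish. \hfill$\square$

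\subsection{Proof of Theorem 4}
\paragraph{Negative rates imply backflow.}
In the same frame $\Lambda(t)\sigma_A=c_{|A|}(t)\sigma_A$ with $c_w>0$, so $\Lambda(t)$ is invertible on diagonal operators. Let $\mathsf P_E$ flip the spins in $E$, so that $\mathsf P_E\sigma_A=(-1)^{|A\cap E|}\sigma_A$. Inverting Eq.~\eqref{eq:RE} and using $c_0=1$, we find on diagonal operators
\begin{equation}
\Lambda(t)=\exp\sum_{E\ne\emptyset}R_E(t)\,(\mathsf P_E-\mathbb I).
\label{A:flip}
\end{equation}
If $R_E(t)<0$, then $\dot R_E(s)<0$ for some $0<s<t$. Choose a diagonal Hermitian $X$ such that $\Lambda(s)X$ is the polarized state. Just after $s$, the evolved operator has trace one and a negative entry at the configuration with $E$ flipped. Its trace norm has therefore increased. Splitting $X/\|X\|_1$ into positive and negative parts writes it as $p\rho_1-(1-p)\rho_2$.

\paragraph{Negative rates occur.}
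Fix $t>0$ and suppose that $R_E(t)\ge0$ for all $L$ and all $E\neq\emptyset$. Dividing the exponent in Eq.~\eqref{A:flip} by an integer $m$ then gives a stochastic map. So the numbers $c_{|A|}^{1/m}$ are the correlators of a probability distribution on $\{\pm1\}^L$. These distributions are exchangeable and consistent in $L$. By de Finetti's theorem (Ref.~\cite{feller}, Sec.~VII.4) they are mixtures of independent, identically distributed spins, so $c_w^{1/m}=\E\,x^w$ for a random $x\in[-1,1]$.

A product of $m$ independent copies $x_i$ has the same moments as $e^{-\Gamma N_t}$. Both variables are bounded, so they have the same law. Thus $\Gamma N_t$ is distributed as the sum of the $m$ independent, identically distributed, nonnegative variables $-\ln|x_i|$. The sum never exceeds $\Gamma t$, so each term is at most $\Gamma t/m$. Hence $\operatorname{Var}N_t\le t^2/m$ for all $m$, and $N_t$ is constant.

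On $\sigma_A$ the memory terms in Eqs.~\eqref{eq:replica} have nonnegative kernels, so $c_w(t)\ge e^{-qt}$ for all $w$. The constant must therefore be zero. But $\E N_t=\int_0^t(1-S)>0$, because $S\le1$ and $q>0$. This contradiction shows that some $R_E(t)<0$ at some size. A negative rate persists at all larger sizes, because Eq.~\eqref{eq:RE} gives $R_E^{(L)}=R_E^{(L+1)}+R_{E\cup\{L+1\}}^{(L+1)}$.

\paragraph{Explicit size.}
Let $\tbar\le\tau_M/2$ and $L=\lfloor\tau_M/\tbar\rfloor+1\ge3$. By Theorem 3, $g(w\Gamma)=w\Gamma$ for $w<L$, while $g(L\Gamma)<L\Gamma$. For $|E|\ge2$ we have $\sum_A(-1)^{|A\cap E|}|A|=0$. For $|E|=3$ this leaves
\[
\lim_{t\to\infty}\frac{R_E(t)}t=-2^{-L}\,[L\Gamma-g(L\Gamma)]<0 .
\]
When $L=3$, $8R_E=\ln[c_2^3/(c_1^3c_3)]$, which gives the inequality quoted in the main text. \hfill$\square$

\end{document}
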